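\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lm}[Th]{Lemma}
\newtheorem{Co}[Th]{Corollary}
\newtheorem*{mainthm}{Main Theorem}
\def\mc{\mathbb C}
\def\cN{\mathcal N}
\def\cB{\mathcal B}
\def\cL{\mathcal L}
\def\dist{\operatorname{dist}}
\def\diam{\operatorname{diam}}
\numberwithin{equation}{section}

\begin{document}
\title{Polynomials without nearly parabolic cycles have poly-time
computable filled Julia sets.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the filled Julia set of a complex polynomial of any degree is
poly-time computable if the polynomial has no parabolic cycle and no sequence of
cycles with multipliers tending to $1$. Nothing is assumed about the critical
orbits. The algorithm applies to all rational maps, and its running time is
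polynomial in the precision and in the logarithm of the escape time.
\end{abstract}

\section{Introduction.}

The obvious way to draw a Julia set is to iterate each pixel until its fate is
clear. This may take very long, and efficient algorithms have usually relied on
specific knowledge of the dynamics. Polynomial running time is known for
hyperbolic maps \cite{Bra1,Ret}, parabolic maps \cite{Bra2}, maps with
non-recurrent critical orbits \cite{Dud}, and the Feigenbaum map \cite{DY1}.
Dudko and Yampolsky \cite{DY2} obtained it for Collet-Eckmann maps, and hence for
almost every real quadratic polynomial. They asked whether typical repellers can
always be drawn efficiently.

On the other hand, arbitrarily high complexity occurs among Siegel \cite{BBY},
Cremer \cite{DY3} and real \cite{RY} quadratic polynomials. All these examples are
built by passing extremely close to parabolic parameters infinitely many times.
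This suggests the following question.

\medskip\noindent
{\bf Question.} {\sl Is nearly parabolic behavior the only reason why a Julia set
can be hard to draw?}

\medskip\noindent
For filled Julia sets of polynomials the answer is yes, in every degree.

\begin{mainthm}
Let $f$ be a polynomial of degree $d\ge2$ which has no parabolic cycle and no
sequence of cycles whose multipliers tend to $1$. Then its filled Julia set is
poly-time. If $f$ has no Siegel disk, its Julia set is poly-time as well.
\end{mainthm}

The hypothesis used in \cite{DY2} forces the multipliers of repelling cycles to
grow exponentially with the period \cite{PRS}. Here they only have to avoid a
neighborhood of one point. The map may be infinitely renormalizable, with no
\emph{a priori} bounds, and may have several interacting recurrent critical points.

We do not prove that our hypothesis holds for almost every polynomial of degree
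$d$. The Main Theorem reduces the question of \cite{DY2} for polynomials to that
statement. It is weaker than the conjecture, invoked in \cite{DY2}, that almost
every map is hyperbolic or Collet-Eckmann.

\subsection{Preliminaries on computability}
We use the model of \cite{BY}. A machine reads the coefficients of $f$ from an
oracle, at the cost of one step per binary digit. It \emph{computes} a compact set
$S$ if, given $n$ and a dyadic point $z$ with $O(n)$ digits, it outputs $1$ when
$\dist(z,S)\le2^{-n}$ and $0$ when $\dist(z,S)\ge2\cdot2^{-n}$. The set is
\emph{poly-time} if the running time can be bounded by a polynomial in $n$. As in
\cite{DY2}, the machine may contain a finite amount of information about $f$.

\subsection{Escape times and the statement of the principal results}
Let $f$ be a rational map of degree $d\ge2$ with an attracting cycle, and let $K$
be the complement of the union of all attracting basins. If $f$ has no parabolic
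cycles and no rotation domains, then $K$ is the Julia set. We may assume that
$\infty\notin K$. Removing a trapping region from the sphere, we get a compact set
$X\subset\mc$ without attracting periodic points such that the sets
$X_k=f^{-k}(X)$ satisfy
$$X_{k+1}\subset\operatorname{int}X_k,\qquad \bigcap_k X_k=K.$$
The \emph{escape time} $N(n)$ is the least $N$ such that $X_N$ lies in the open
$2^{-n}$-neighborhood of $K$. Direct iteration needs about $N(n)$ steps per pixel.
Our first result is an exponential speed-up.

\begin{Th}\label{ThAlg}
For every such rational map there is a machine which, given $n$ and any
$N\ge N(n+2)$, computes $K$ with precision $2^{-n}$ in time polynomial in $n$ and
$\log N$. The same holds for the union of $K$ with any of the attracting basins.
\end{Th}

\begin{Th}\label{ThTime}
If $f$ is as in the Main Theorem, then $\log N(n)=O(n^2)$.
\end{Th}

These two theorems imply the Main Theorem. Theorem~\ref{ThAlg} also shows that the
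exponential shrinking required in \cite{DY2} can be replaced by shrinking slower
than any power of the time.

\begin{Co}
Let $f$ be a rational map. Suppose that for some $r,\alpha,C>0$ and all $t\ge1$,
the components of the $f^t$-preimages of disks of radius $r$ centered on the Julia
set have diameter at most $C\exp(-(\log t)^\alpha)$. Then the Julia set is poly-time.
\end{Co}
Indeed, the Julia set is then $\hat\mc$ or $K$, and $\log N(n)=O(n^{1/\alpha})$.

The proof of Theorem~\ref{ThAlg} rests on two facts. First, the distortion of $N$
iterates is controlled by only $O(\log N)$ points of the postcritical set. This
lets us build a short table of long iterates by repeated doubling. Long iterates
were used in \cite{Bra2,DY1}, where they came from a parabolic normal form and
from self-similarity. Second, a disk cannot shrink very fast without falling into
an attracting cycle, which bounds the precision we need. Weaker estimates of this
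kind are in \cite{DPU,LPS}.

The proof of Theorem~\ref{ThTime} counts postcritical points, in the spirit of
Benjamini and Schramm \cite{BS} and of Ye's proof of the no wandering domains
theorem \cite{Ye}. The count produces an iterate $g$ close to the identity.
Following Douady (see \cite{PZ}), we then study the vector field $g(z)-z$.

\section{Proof of Theorem~\ref{ThAlg}.}

We write $D(x,r)$ for a disk, and $aB$ for the disk concentric with $B$ and $a$
times larger. Constants $C,c>0$ depend only on $f$ and $X$ and may change from line
to line. We assume that $N$ is large, put $\ell=\log_2N$, and write $A\approx B$ if
$N^{-C}\le A/B\le N^C$. Orbits are denoted by $z_j=f^j(z_0)$. Let $\Delta(z)$ be
the minimum of $1$ and the distance from $z$ to the critical points. Fix $u_0>0$
such that the $4u_0$-neighborhood of $X_1$ lies in $X$. Note that
\begin{equation}\label{noattr}
\text{no iterate of $f$ maps a disk contained in $X$ compactly into itself.}
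\end{equation}

\subsection{Distortion bounds.}
Besides the Koebe theorems we use their extension to functions which are at most
$V$-valent \cite{Hay}: non-constant such functions on a domain form a compact
family modulo affine maps of the target. In particular, on the unit disk such a
function is univalent on a subdisk of definite size. The image of $D(0,r)$, for
$r\le1/2$, has diameter at least $c_Vr^V$ times that of the image of $D(0,1/2)$.
If the function has no zeros, its values on $D(0,1/2)$ are comparable in modulus.

The next lemma uses Przytycki's shrinking neighborhoods \cite{Prz}, at a
logarithmic rate.

\begin{Lm}\label{LmObs}
Let $t\le N$, $z_t\in X_1$, $Df^t(z_0)\ne0$ and $0<u\le u_0$. Put
$\rho_j=u/|Df^{t-j}(z_j)|$. Either the branch of $f^{-t}$ sending $z_t$ to $z_0$
extends univalently to $D(z_t,u)$, or there are a time $s\in[1,t]$ and a critical
value $v$ such that, with $\tau=t-s$, we have $f^\tau(v)\in X$ and:
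\begin{itemize}
\item[(a)] $\Delta(z_{s-1})\le N^C\rho_{s-1}$, and $\Delta(z_j)\ge c\rho_j$ for
$s\le j<t$;
\item[(b)] $|f^l(v)-z_{s+l}|\le C\big(\ell\,\frac{\tau+1}{l+1}\big)^2\rho_{s+l}$
and $|Df^l(v)|\approx|Df^l(z_s)|$ for $0\le l\le\tau$;
\item[(c)] $\Delta(f^l(v))\approx\Delta(z_{s+l})$ for $0\le l<\tau$.
\end{itemize}
\end{Lm}
\begin{proof}
Put $u_j=u\,(2-\log(t-j+1)/\log(N+1))\in[u,2u]$, and let $\phi_j$ be the inverse
branch sending $z_t$ to $z_j$. Let $s$ be least such that $\phi_j$ is univalent on
$D(z_t,u_j)$ for all $j\ge s$. If $s=0$ we are done. Otherwise $\phi_{s-1}$ does
not extend to $D(z_t,u_{s-1})$, so $W=\phi_s(D(z_t,u_{s-1}))$ contains a critical
value $v$. Since
$$1-\frac{u_{s-1}}{u_{s+l}}\ge\frac{c\,(l+1)}{\ell\,(\tau+1)},$$
the Koebe theorems for $\phi_{s+l}$ give (b).

For $s\le j<t$ the range of $\phi_j$ lies in $X$ and contains no critical point.
Hence $\Delta(z_j)\ge c\rho_j$ and $\Delta(f^{j-s}(v))\ge N^{-C}\rho_j$. With (b)
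this gives (c). Finally, the branch of $f^{-1}$ sending $z_s$ to $z_{s-1}$ exists
on a disk of radius $c\Delta(z_{s-1})|f'(z_{s-1})|$. This disk cannot contain
$W\subset D(z_s,N^C\rho_s)$, which proves (a).
\end{proof}

\subsection{A lower bound for the derivative.}

\begin{Prop}\label{PropDepth}
Let $t\le N$, $n\ge1$ and $z_t\in X_1$. If $\Delta(z_j)\ge2^{-n}|Df^j(z_0)|$ for all
$j<t$, then $|Df^t(z_0)|\ge2^{-n\ell^C}$.
\end{Prop}

Put $\Lambda_j=|Df^j(z_0)|$ and $a_j=\Delta(z_j)/\Lambda_j$. Adding up the
distortion of single steps gives the following:
\begin{equation}\label{sum}
\parbox{.84\textwidth}{if $r\le a_j/(CN)$ for $i\le j<k$, then $f^{k-i}$ is
univalent on $D(z_i,r\Lambda_i)$, and the modulus of its derivative there is within
a factor $2$ of $\Lambda_k/\Lambda_i$.}
\end{equation}
For a given $t$, let $s(r)$ be the last $j<t$ with $a_j\le r$, or $-1$ if there is none.

\begin{Lm}\label{LmGap}
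Let $\Gamma\ge C\ell^3$ and $2^\Gamma r_0\Lambda_t\le u_0$. Then $s(\cdot)$ is
constant on some interval $[r,2^\gamma r]\subset[r_0,2^\Gamma r_0]$, where
$\gamma=c\Gamma/\ell^2$.
\end{Lm}
\begin{proof}
Suppose not. Apply Lemma~\ref{LmObs} with $u=r_i\Lambda_t$, where
$r_i=2^{3i\gamma}r_0$ and $1\le i<\Gamma/(3\gamma)-1$. Since $s(cr_i)\ge0$, the
second alternative holds. By (a), its times $s_i$ satisfy
$$s(cr_i)\le s_i-1\le s(N^Cr_i),$$
so they increase strictly. Keep only the indices with the most frequent critical
value $v$.

Let $s<s'<s''$ be three consecutive times, with radii $r<r'<r''$. Put $p=s'-s$ and
$\lambda=\Lambda_{s'}/\Lambda_s$, and suppose that $2p\le t-s'$. The orbits of $z_s$
and $z_{s'}$ both follow that of $v$. By (b) and (c),
$$\Lambda_{j+p}\approx\lambda\Lambda_j\quad(s\le j\le t-p),\qquad
a_{j+p}\approx a_j/\lambda\quad(s\le j<t-p).$$
Suppose that $\lambda<N^{-C'}$ with $C'$ large, and put $i=s'+p$. By \eqref{sum},
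$f^p$ contracts by a factor at least $4$ on a disk about $z_i$ of radius
$N^{-C}r'\Lambda_i/\lambda$, which lies in $X$. By (b),
$|z_{i+p}-z_i|\le N^Cr'\Lambda_i$. This contradicts \eqref{noattr}. Hence
$\lambda\ge N^{-C'}$, so $a_{s'-1+2p}\le N^Cr'<cr''$ and $s''-s'\ge2p$.

Thus at each step either $t-s'\le\frac23(t-s)$, or the next gap is at least twice
the current one. This allows only $O(\ell^2)$ steps, a contradiction if the
constant in $\gamma$ is small.
\end{proof}

Let $\omega$ be a critical point. Call $r$ a \emph{$\beta$-return radius} of
$\omega$ if, for some $1\le p\le N$, the map $f^p$ is at most $d^{2d}$-valent on
$B=D(\omega,r)$, the sets $f^j(B)$ with $0<j<p$ omit $\omega$, and
$f^p(B)\subset2^\beta B\subset X$.

\begin{Lm}\label{LmRet}
For $\beta\ge C$, a sequence of $\beta$-return radii of $\omega$ with
$r_{i+1}\le2^{-4\beta}r_i$ has at most $C\ell$ terms.
\end{Lm}
\begin{proof}
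Let $p_i$ be the corresponding times. If $p_i=p_j$ with $i<j$, then $f^{p_i}$ has a
critical point at $\omega$ and moves it by at most $2^{-3\beta}r_i$. By the Schwarz
lemma it maps $D(\omega,2^{-2\beta}r_i)$ compactly into itself. So the $p_i$ are
distinct.

Suppose that $q=p_j-p_k\in(0,p_i)$ with $j,k>i$. Then $f^q-\omega$ has bounded
valence and no zeros on $D(\omega,r_i)$. Its modulus is at most $2^{-3\beta}r_i$ at
the point $f^{p_k}(\omega)$, which is close to $\omega$. Hence $f^q$ maps
$D(\omega,r_i/2)$ compactly into itself, contrary to \eqref{noattr}. Therefore one of
$p_{i+1},p_{i+2},p_{i+3}$ exceeds $2p_i$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{PropDepth}]
We first describe one step of a backward construction. Let $t'\le t$,
$\Lambda_{t'}\le\varrho$, $2^\Gamma\varrho\le u_0$ and $\Gamma\ge Cn\ell^3$. Apply
Lemma~\ref{LmGap} at time $t'$ with $r_0=\varrho/\Lambda_{t'}\ge1\ge a_0$. We get
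$r$ and $0\le s<t'$ with $a_s\le r$ and $a_j>2^\gamma r$ for $s<j<t'$. In particular,
$$\Delta(z_s)|f'(z_s)|=a_s\Lambda_{s+1}\le2^{-\gamma}.$$
So $z_s$ is within $C2^{-\gamma/d}$ of a critical point $\omega$. Put
$U=D(\omega,2^{\gamma/(3d)}|z_s-\omega|)$. Then
$f(U)\subset D(z_{s+1},C2^{\gamma/3}r\Lambda_{s+1})$. By \eqref{sum}, $f^{t'-s}$ is at
most $d$-valent on $U$, the intermediate images of $U$ contain no critical point, and
$$f^{t'-s}(U)\subset D(z_{t'},2^\Gamma\varrho).$$
Put $\beta=c\gamma/\ell$. By Lemma~\ref{LmRet} there is $R\ge|z_s-\omega|$ which is
\emph{not} a $\beta$-return radius of $\omega$ and satisfies
$D(\omega,2^\beta R)\subset U$. Let $t''\le s$ be the first time with
$|z_{t''}-\omega|\le R$. By hypothesis $\Lambda_{t''}\le2^nR$. So the step can be
repeated with $(t'',2^nR,\beta/2)$ in place of $(t',\varrho,\Gamma)$, provided
$\beta/2\ge Cn\ell^3$. The next disk is then mapped into $D(\omega,2^\beta R)$.

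Start with $t'=t$, $\varrho=\Lambda_t$ and $\Gamma=\frac12\log_2(1/\Lambda_t)$. Each
step divides $\Gamma$ by $C\ell^3$. If the proposition fails with a large exponent,
we can make $2d-1$ steps, so some critical point $\omega$ occurs twice. Take the
first repetition, and let $R,\beta$ belong to the first occurrence. The second
occurrence is at a time before the orbit comes within $R$ of $\omega$, so its disk
contains $D(\omega,R)$. Composing the steps between the two occurrences shows that
$R$ is a $\beta$-return radius, a contradiction.
\end{proof}

\subsection{The algorithm.}
Call an orbit $z_0,\dots,z_t$ \emph{$L$-tame} if the numbers $|Df^j(z_0)|$,
$0\le j\le t$, differ by factors at most $L$. For such an orbit in $X_1$ we have
$\Delta(z_j)\ge c/L$ for $j<t$.

\begin{Prop}\label{PropSim}
Fix $V$. There is an algorithm which, given $z\in X_3$, $L$ and $N$, runs in time
polynomial in $\log L$ and $\log N$. It either reports failure, or finds $t$ with
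$f^t(z)\in X_2\setminus X_4$ and computes the $V$-jet of $f^t$ at $z$ with error
at most $1/L$. It does not fail if the orbit of $z$ leaves $X_3$ by time $N$ and is
$L$-tame up to that moment.
\end{Prop}
\begin{proof}
We work in stages $k=0,\dots,k_*$, where $k_*=\lceil\ell\rceil+1$. Put $L_{k_*}=L$,
$L_{k-1}=N^CL_k$ and $m=\lceil C\log L_0\rceil$. Stage $k$ uses a set $\Sigma$ of
$O(\ell)$ \emph{markers}. It contains $2^{-2m}$-approximations of:
\begin{itemize}
\item the critical points and critical values in $X$;
\item one point $f^l(v)$ with $2^i\le l\le2^{i+2}$, for each $i<k$ and each critical
value $v$ whose orbit up to time $2^{i+2}$ is $L_i$-tame and lies in $X_4$.
\end{itemize}
Extra markers do no harm. Put
$$w(z)=\min\{1,\max\{\dist(z,\Sigma),2^{-m}\}\},\qquad
\kappa_j(z)=\frac{|Df^j(z)|\,w(z)}{w(f^j(z))},\qquad\theta=\frac{c}{\ell^2}.$$

\noindent{\it Claim. Let $1\le j\le2^{k+1}$, let $z_0,\dots,z_j$ be $4L_k$-tame with
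$z_{j-1}\in X_3$, and let $\kappa_h(z_0)\le2$ for $h<j$. Then $f^j$ is univalent on
$D(z_0,\theta w(z_0))$.}

Apply Lemma~\ref{LmObs}, with $16N$ in place of $N$, to $t=j-1$ and
$u=8\theta w(z_0)|Df^t(z_0)|$. Then $\rho_h\le16\theta w(z_h)$. Suppose that the
second alternative holds. By (a) and tameness all $\rho_h$ exceed $2^{-m}$, so
$\dist(z_h,\Sigma)\ge w(z_h)$. By (b), the orbit of $v$ is $N^CL_k$-tame up to time
$\tau$. Hence $\Sigma$ contains a marker for some $f^l(v)$ with
$\tau/16\le l\le\tau/2$, or with $l=0$ if $\tau<8$. By (b) this marker is within
$C\ell^2\theta w(z_{s+l})+2^{-2m}<w(z_{s+l})$ of $z_{s+l}$, a contradiction. So the
first alternative holds, and $f^t$ maps our disk univalently into
$D(z_t,16\theta w(z_t))$. The map $f$ is univalent there, since
$w(z_t)\le2\Delta(z_t)$. The Claim is proved.

\smallskip
Put $\eta=c/\ell$, $r_i=\eta^2\theta(1-10\eta)^i$ and $B_i(x)=D(x,r_iw(x))$. Choose
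a dyadic net such that every $z\in X_1$ has a net point $x$ with
$|z-x|\le\eta r_0w(x)$. It needs only $O(|\Sigma|\,m/(\eta r_0)^2)$ points. Fix a
finite union $Y$ of dyadic squares with $X_4\Subset Y\Subset X_3$.

For each net point $x$ and each $i\le k$ we compute a \emph{jump of level $i$}. It
consists of a time $j$, a polynomial approximating $f^j$ on $B_i(x)$, and estimates
of the maximum and minimum of $|Df^h(x)|$ over $h\le j$. A jump \emph{fails} if the
ratio of these estimates exceeds $2L_k$. At level $0$ we take $j=1$ if $x\in Y$.
Otherwise we take $j=0$ and mark the jump as an \emph{exit}. At level $i\ge1$ we run
the following subprogram.

\smallskip\noindent
$(1)$ Set $j:=0$.\\
$(2)$ Find a net point $x'$ for $f^j(x)$. Append the jump of level $i-1$ at $x'$,
and update $j$ and the estimates.\\
$(3)$ If that jump has failed, or the new ratio exceeds $2L_k$, fail.\\
$(4)$ If that jump is an exit, stop and mark an exit. If $j\ge2^i$ or
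$\kappa_j(x)\ge1+\eta$, stop. Otherwise go to $(2)$.

\smallskip
We check by induction that a jump of level $i$ which has not failed satisfies
$j<2^{i+1}$ and
$$\kappa_h(x)\le(1+2\eta)^i\le2,\qquad f^h(B_i(x))\subset X_3\qquad(h<j).$$
The Claim applies to each portion accepted in step $(3)$. So this portion has
distortion $1+O(\eta^2)$ on $B_i(x)$, at all intermediate times. When step $(2)$
is entered we have $\kappa_j(x)\le1+\eta$. As $w$ is $1$-Lipschitz, it follows that
$f^j(B_i(x))\subset(1-\eta)B_{i-1}(x')$. The properties of the appended jump now give
those of the longer portion. The estimates of the derivatives lose a factor
$1+O(\eta^2)$ per level.

At most two appended jumps have time at least $2^{i-1}$. Every other one, except a
final exit, multiplies $\kappa_j(x)$ by at least $1+\eta/2$. By tameness
$|\log\kappa_j(x)|\le Cm$ throughout. So the subprogram makes $O(m/\eta)$ rounds.

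To obtain the new polynomial, evaluate the chain of polynomials of level $i-1$ at
equally spaced points of $\partial B_i(x)$ and interpolate. By the Claim, degree
$O(b)$ gives a truncation error $2^{-b}$. An error made inside the chain is
amplified at most $CL_k$ times, and interpolation costs a polynomial factor. So
each level loses $O(m+\log b)$ bits, and polynomial precision suffices.

The same induction shows that the jump at $x$ does not fail if $B_i(x)$ contains a
point whose orbit is $L_k$-tame up to time $2^{i+1}$, or until it leaves $X_3$.

Given a point $z$, we now apply jumps of level $k$ until the time reaches $2^k$, an
exit occurs, or the test $(3)$ fails. As above, this takes $O(m/\eta)$ jumps, and
the total time is less than $2^{k+2}$. For $k<k_*$ we do this for the critical
values, which supplies the markers of the next stage. For $k=k_*$ we do it for the
input point, and report failure unless an exit occurs. The jet is obtained by
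composing the stored polynomials.
\end{proof}

\begin{Lm}\label{LmExit}
There is $V$ with the following property. Let $f^t(y)\in X_1\setminus X_4$,
$\varrho=\dist(y,K)$ and $B=D(y,c\varrho)$. Then $f^t$ is at most $V$-valent on $B$,
the sets $f^j(B)$, $j\le t$, are pairwise disjoint subsets of $X$, and
\begin{equation}\label{est}
c\varrho\le\min_{1\le k\le V}|(f^t)^{(k)}(y)|^{-1/k}\le C\varrho .
\end{equation}
If $f^t(y)\notin X_2$, then $f^t(B)\cap X_3=\varnothing$.
\end{Lm}
\begin{proof}
The closure of $X_1\setminus X_4$ is a compact subset of the basins without periodic
points. So for a small fixed $\epsilon$ the disk $U=D(f^t(y),\epsilon)$ lies in
$X\setminus K$, misses all its forward images, and contains at most one postcritical
point. Each critical orbit visits $U$ at most once. Hence the pullback $U'\ni y$ of
$U$ is a topological disk, mapped with degree at most some $V$.

On $D(y,\varrho)$ the map $f^t$ omits the Julia set. By Montel's theorem
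$f^t(B)\subset U$. This gives all the assertions except the upper bound in
\eqref{est}. For that, write $f^t|_{U'}$ as a Blaschke product of degree at most $V$
composed with a Riemann map. By compactness, the minimum in \eqref{est} is at most
$C$ times the conformal radius of $U'$ at $y$, which is at most $4\varrho$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThAlg}]
We may assume that $n$ is large and $D(z,2^{1-n})\subset X_3$, since points outside
$X_4$ are at a definite distance from $K$. Cover $\overline{D(z,2^{-n})}$ by
boundedly many disks of radius $h=c2^{-n}$. In each of them run the algorithm of
Proposition~\ref{PropSim}, with $L=2^{n\ell^C}$, on a grid of mesh $c'h$, where $c'$
is small. Call the disk \emph{cleared} if some run succeeds and \eqref{est} shows
that its grid point is farther than $2h$ from $K$. Output $0$ if all disks are
cleared, and $1$ otherwise.

A cleared disk misses $K$, so the output is $1$ if $\dist(z,K)\le2^{-n}$. Suppose
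that $\dist(z,K)\ge2^{1-n}$. The center of each disk first leaves $X_2$ at some time
$t\le N$. By Lemma~\ref{LmExit}, $f^t$ has bounded valence on the disk. So it is
univalent on a disk of radius $ch$ about some grid point. By the Koebe theorem and
Proposition~\ref{PropDepth}, the orbit of this point is $L$-tame until it leaves
$X_3$. Hence the disk is cleared.

When the output is $0$, a bounded number of further iterates of an exit point
identifies the basin which contains the pixel. This proves the last assertion.
\end{proof}

\section{Proof of Theorem~\ref{ThTime}.}

From now on $f$ is a polynomial. Let $P_t$ be the set of critical values of $f^t$,
so that $|P_t|\le dt$. The \emph{fill} of a bounded set is its union with the bounded
components of its complement. In arguments with sequences we omit the index and
pass to subsequences freely.

\subsection{Counting postcritical points.}
A family of disks has \emph{multiplicity} at most $m$ if, for every $\rho$, each
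point lies in at most $m$ of the disks with radius in $[\rho,2\rho]$. The following
is a variant of a lemma in \cite{BS}.

\begin{Lm}\label{LmBS}
Let $P$ be a finite set and $\epsilon\le1\le R$. For a disk $B$ of radius $\rho$, let
$\nu_B$ be the least number of disks of radius $\epsilon\rho$ which cover $P\cap RB$.
For a family of multiplicity at most $m$,
$$\sum_B\max(\nu_B-1,0)\le CmR^2\log(2R/\epsilon)\,|P|.$$
\end{Lm}
\begin{proof}
Order $P$ so that each point is as far as possible from its predecessors, and call
this distance $e(v)$. The points with $e(v)\ge\epsilon\rho$ form an
$\epsilon\rho$-net of $P$. At most one point of $2RB$ has $e(v)>4R\rho$. So $\nu_B-1$
is at most the number of $v\in2RB$ with $\epsilon\rho\le e(v)\le4R\rho$. Each $v$ is
counted by at most $CmR^2\log(2R/\epsilon)$ disks.
\end{proof}

\subsection{Iterates close to the identity.}
Fix $0<\epsilon\le1/100$. For an iterate $g=f^p$ put
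$$\xi(z)=g(z)-z,\qquad D_z=D(z,|\xi(z)|),\qquad
\delta(z)=\max_{|a|\le10}|\xi'(z+a\xi(z))|,$$
and let $\cN=\{\delta\le\epsilon\}$. This set is compact. By the maximum principle it
contains the fill of each of its compact subsets.

For $z\in\cN$ the function $\xi$ varies by at most $|\xi(z)|/10$ on $10D_z$. It follows
that \emph{the maps $z+s\xi(z)$, $0\le s\le1$, are injective on $\cN$}. Indeed, if
$z,z'$ have the same image and $|\xi(z')|\le|\xi(z)|$, then $z'\in2\overline{D_z}$,
where the map is univalent. In particular $g$, and hence $f$, is injective on $\cN$.

We call $|dz|/|\xi(z)|$ the \emph{flat metric}. The flows of the vector fields $v\xi$,
$|v|=1$, are translations in this metric. Let $u(z)$ be the radius of the largest
disk about $z$ on which $g$ is univalent. For a large $M=M(\epsilon)$ put
$$\cB=\{z\in\cN:u(z)\le M|\xi(z)|\}.$$

\begin{Lm}\label{LmLayer}
{\rm(a)} The set $\bigcup_{z\in\cB}3D_z$ has flat area at most $C_Mp$.

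{\rm(b)} Let a path start at a point with $\delta<\epsilon/10$ and avoid $\cB$. Then for
$0\le i\le4p$ its image under $f^i$ lies in $\cN$, and along the path
$Df^i\cdot\xi$ differs from $\xi\circ f^i$ by at most $|\xi\circ f^i|/100$.
\end{Lm}
\begin{proof}
(a) Intersecting disks $D_z$, $z\in\cN$, have nearly equal radii. So it suffices to
show that a disjoint family of disks $D_z$, $z\in\cB$, has at most $C_Mp$ members. By
the Koebe theorem each $7MD_z$ meets $P_p$. For a large $R$, call $D_z$ \emph{thin} if
$P_p\cap RD_z$ lies in one disk of radius $|\xi(z)|/R$. By Lemma~\ref{LmBS}, all but
$O(p)$ members are thin.

We claim that if $R=R(M)$ is large, then $|g''|\le C_M/|\xi(z)|$ on $20MD_z$ for all
thin disks. Otherwise take counterexamples with $R\to\infty$ and rescale $D_z$ to the
unit disk. The critical values in bounded sets then tend to a single point $v$. Let
$\psi$ be the inverse branch of $g$ with values near $0$. The function
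$\psi(v+e^\zeta)$ continues to every bounded set and is univalent on disks of radius
$1$. So it converges to a non-constant entire function, which omits at most one
value. Hence the rescaled maps $g$ are locally bounded off one point, and so
everywhere by the maximum principle. This proves the claim.

Suppose that $D_z$ is thin, $z'\in\cB$, and $7MD_{z'}$ meets $7MD_z$. If $D_{z'}$ were
much smaller than $D_z$, the claim would give $\operatorname{Re}g'>0$ on $2MD_{z'}$,
contrary to $z'\in\cB$. So each point of $P_p$ lies in $7MD_z$ for boundedly many thin
members, and (a) follows.

(b) Suppose that the path reaches a point $z$ with $\delta(z)=\epsilon/2$. As
$z\notin\cB$, the map $g$ is nearly affine on $(10/\epsilon)D_z$. So it has a fixed point
$a$ with $|a-z|\le3|\xi(z)|/\epsilon$ and $|\xi'(a)|$ close to $\epsilon/2$. For large $M$
the disk $D(a,\epsilon^2u(a))$ contains $z$. On its closure
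$\epsilon/4\le\delta\le\epsilon$, by the Koebe theorem, and its boundary lies in $\cB$.
The path starts outside this disk, a contradiction.

So $\delta<\epsilon/2$ and $u>M|\xi|$ along the path. Hence $g^5$ is univalent on
$\frac12\sqrt M D_z$ for its points $z$. Each $f^i$, $i\le4p$, is then nearly affine on
$20D_z$ and commutes with $g$. This gives (b).
\end{proof}

\begin{Lm}\label{LmCone}
Let $\cL$ be a $1$-cycle made of finitely many analytic arcs on which $\xi\ne0$. Let
$S$ be an open sector with vertex $0$ such that $v\xi$ crosses every arc transversally
from right to left for all $v\in S$. Then, arbitrarily close to any point of $\cL$,
there is an initial value for which the solution of $E'=\xi(E)$ is holomorphic on
$S$ or on $-S$, with values in the fill of $\cL$.
\end{Lm}
\begin{proof}
The winding number of $\cL$ does not decrease along trajectories of $v\xi$, $v\in S$,
and it increases when they cross $\cL$. So just after a crossing it is positive, or
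just before the crossing it is negative. In the first case the forward trajectories
from that point stay in the fill, and hence exist for all time. In the second case
the backward trajectories do.
\end{proof}

Consider sequences of periods $p$, times $t$ and affine maps $\Phi$. Suppose that on
each bounded set $f^{t+p}\circ\Phi$ is eventually univalent and
$\Phi^{-1}\circ g\circ\Phi\to\zeta+1$. By the Koebe theorem the maps
$\Phi_i=f^i\circ\Phi$, $0\le i\le t$, are asymptotically affine, and on bounded sets
\begin{equation}\label{tube}
\xi\circ\Phi_i/\Phi_i'\to1,\qquad\delta\circ\Phi_i\to0 .
\end{equation}
Suppose that the images of a bounded set under $\Phi_i$ and $\Phi_{i'}$ meet, with
$i<i'$. By \eqref{tube}, $\Phi_i^{-1}\circ\Phi_{i'}$ tends to a translation. Since $f$
is injective on $\cN$,
\begin{equation}\label{back}
\Phi_i^{-1}\circ\Phi_{i'}=\Phi_0^{-1}\circ\Phi_{i'-i}.
\end{equation}

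\begin{Prop}\label{PropGate}
In this situation let $t\ge4p$, and suppose that the images of each bounded set under
$\Phi_0,\dots,\Phi_{p-1}$ are eventually pairwise disjoint. If $f$ has no parabolic
cycle, then it has a cycle with multiplier within $\epsilon$ of $1$.
\end{Prop}
\begin{proof}
Let $\mathcal C$ be the component of $\bigcap_{i=0}^{2p}f^{-i}(\cN)$ which contains
$\Phi(0)$. It equals its fill and contains the $\Phi$-image of any fixed disk. The
zeros of $\xi$ are simple, and a holomorphic vector field has no limit cycles. So a
bounded trajectory of $v\xi$ is periodic or tends to a zero.

\smallskip\noindent
\emph{Step 1: $\mathcal C$ contains two zeros of $\xi$.} Suppose it contains at most
one, $a$. Choose $|v|=1$ with $v\xi'(a)>0$, or any $v$ if there is no zero. Fix a large
$Y$. For $0\le i<p$ let $G_i$ be the flat segment of length $2Y$ centered at
$\Phi_i(0)$ and orthogonal to $v\xi$.

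Follow the trajectories of $v\xi$ from the $G_i$ until they meet $\cB$ or one of the
$G_i$. They are pairwise disjoint. None tends to a zero: by Lemma~\ref{LmLayer}(b) that
zero would lie in the cycle of $a$, and so be a source. Those which reach $\cB$ spend
their last unit of time in $\bigcup_{z\in\cB}3D_z$. By Lemma~\ref{LmLayer}(a) their
starting points have total flat length at most $C_Mp<2Yp$. Hence some trajectory runs
from some $G_i$ to some $G_{i'}$ and avoids $\cB$. Its length tends to infinity, by
the disjointness hypothesis.

Delete its last $100Y$ units and take its images under $f^0,\dots,f^{p-1}$. In each
chart $\Phi_j$, $0\le j<p$, one of these arcs starts within $2Y$ of $0$, and one ends
within $2Y$ of $-100Yv$. Join the end to the start by a segment in the chart. We
obtain a closed curve in $\mathcal C$ whose tangent makes an angle less than $1/5$ with
$v\xi$. By Lemma~\ref{LmCone} there are a sign and a point, not a zero of $\xi$, from
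which the trajectories of $\pm\sqrt{-1}\,e^{\sqrt{-1}\,\vartheta}v\xi$ stay in
$\mathcal C$ for all $|\vartheta|<1$. For all but finitely many $\vartheta$ these fields
have no centers, so the trajectories tend to a zero, which must be $a$. But for one
sign of $\vartheta$ the point $a$ is a source. This is a contradiction.

\smallskip\noindent
\emph{Step 2: of two zeros $a\neq a'$ in $\mathcal C$, one has exact period $p$.}
Suppose that both periods are smaller. Let $q$ be their greatest common divisor,
$h=f^q$ and $k=p/q$. Let $O$ consist of the $h$-orbits of $a$ and $a'$ and the $k$
points $\Phi_{iq}(0)$, $0\le i<k$. By the choice of $q$, the set
$\mathcal G=\bigcup_{i<k}h^i(\mathcal C)$ is connected. The sets $h^i(\mathcal G)$,
$0\le i\le k$, lie in one component of $\cN$. The map $h$ is injective on a Jordan
neighborhood of this component, and extends from it to a homeomorphism $\tilde h$ of
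the plane. Then $\tilde h^k=g$ near the fill of $\mathcal G$.

Compose $\tilde h$ with a homeomorphism supported in $\Phi(D(0,2))$ which moves
$\Phi_p(0)$ to $\Phi(0)$. The result $\hat h$ permutes $O$. Undo this correction by
an isotopy, and then use the embeddings $z+s\xi(z)$. This joins $\hat h^k$ to the
identity. During the isotopy the zeros in $O$ stay fixed, and each point
$\Phi_{iq}(0)$ stays in its own disk $\Phi_{iq}(D(0,5))$. So $\hat h^k$ is isotopic to
the identity relative to $O$.

A mapping class of finite order of the plane with marked points is represented by a
conjugate of a rotation (Nielsen and Ker\'ekj\'art\'o, see \cite[\S7.1]{FM}). Here the
rotation has order $k$, since the points $\Phi_{iq}(0)$ form one orbit. Only its
center can have period less than $k$. But both $a$ and $a'$ do, a contradiction.

\smallskip
The multiplier of the zero of exact period $p$ is the value of $g'$ there, which is
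within $\epsilon$ of $1$.
\end{proof}

\subsection{The escape time.}
\begin{proof}[Proof of Theorem~\ref{ThTime}]
Choose $\epsilon$ so that no multiplier is within $\epsilon$ of $1$. Suppose that
$\log N(n)/n^2\to\infty$ along a sequence of $n$. By Lemma~\ref{LmExit} there are disks
$B=D(z_0,c2^{-n})$ on which the maps $f^t$, $t\le N(n)-3$, are univalent, with pairwise
disjoint images in $X_1$. These disks lie in attracting basins.

\smallskip\noindent
\emph{Step 1: a long interval of time in which nothing changes.}
Enumerate the rational disks, and let $k\to\infty$ slowly. Consider the sets
$z_0+2^{-i}(Q\cup Q')$, where $|i|\le2n$ and $Q,Q'$ are among the first $k$ disks.
There are $O(k^2n)$ of them. On each one, $f^t$ can lose injectivity only once as $t$
grows. Put $H=2^{kn}$. There is then $T\ge n$, with $HT\le N(n)-3$, such that $f^{HT}$
is injective on each of these sets on which $f^T$ is.

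Let $R$ be the largest radius such that $f^T$ is at most $d^d$-valent on $D(z_0,R)$.
Then $c2^{-n}\le R\le C$. For $T\le t\le HT$ put
$$\rho_t=\diam f^t(D(z_0,R/2)),\qquad F_t(\zeta)=(f^t(z_0+R\zeta)-z_t)/\rho_t .$$
We record three properties.

\begin{itemize}
\item[(i)] \emph{Suppose that a Jordan curve $\sigma$ is covered by disks on which some
inverse branches of $F_t$ converge to non-constant maps. Then $f^{HT-t}$ is eventually
univalent inside $z_t+\rho_t\sigma$.}

Otherwise it identifies two points of this curve. Lift them by these branches, using
the same branch if they have the same limit. The lifts lie in one of the sets above,
small enough that $f^t$ is injective on it. This contradicts the choice of $T$.

\item[(ii)] \emph{For $t'\le HT$ with $t'\ne t$ we have
$|z_{t'}-z_t|\ge2^{-Cn}\rho_t$.}

Indeed, $F_T$ converges on the unit disk to a non-constant map. By (i), $f^{HT-T}$ is
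univalent on every compact part of its range, in the rescaled coordinate. So all
$F_t$ are at most $d^d$-valent on $D(0,3/4)$. Hence $f^t(B)$ contains
$D(z_t,2^{-Cn}\rho_t)$.

\item[(iii)] \emph{Let $U=D(z_t,A\rho_t)$ with $A\ge C$, and let $U_s\ni z_s$ be its
pullbacks. Then some critical point lies in two of the sets $U_s$, $s<t$.}

Otherwise $f^t:U_0\to U$ has degree at most $d^{d-1}$. Then $U_0$ contains an annulus
of modulus at least $c\log A$ around $D(z_0,R/2)$. So it contains $D(z_0,2R)$, contrary
to the choice of $R$.
\end{itemize}

\noindent
\emph{Step 2: a return close to the identity.} We find $t_1\le2T$, $1\le p_1\le2^nT$ and
$\varrho\le2^n\rho_{t_1}$ such that $f^{HT-t_1}$ is univalent on $D(z_{t_1},\varrho)$, and
$|f^{p_1}(z)-z|=o(\varrho)$ on this disk.

Consider the disks $D(z_t,\rho_t)$, $T\le t\le2T$. Suppose first that their
multiplicity is unbounded. Then unboundedly many of the univalent maps $f^{t-T}$ on
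$D(z_T,c\rho_T)$ lie in a compact family after one common rescaling. Two of them are
asymptotically equal, and this gives the return.

Suppose now that the multiplicity is bounded. By area, $\rho_t\to0$ for all but $o(T)$
of these times. Apply Lemma~\ref{LmBS} to $P_{2T}$ with the parameters $(j,2^{-j})$ in
place of $(R,\epsilon)$, for all $j\ge1$, and use Markov's inequality. We find $t$ with
$\rho_t\to0$ such that, for all $j$, the part of $(P_{2T}-z_t)/\rho_t$ in $D(0,j)$ is
covered by $O(j^5)$ disks of radius $2^{-j}$. The limit of these sets is closed and has
Hausdorff dimension zero. So its complement is connected and contains arbitrarily
large circles about $0$. By the Koebe theorem an inverse branch of $F_t$ continues, with
a non-constant limit, along every path in the complement. By (i), $f^{HT-t}$ is
eventually univalent on $U=D(z_t,A\rho_t)$, for every fixed $A$.

By (iii) there are $s<s'<t$ and a critical point $\omega\in U_s\cap U_{s'}$. Put $p=s'-s$.
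The point $f^{t-s'}(\omega)$ and its $f^p$-image both lie in $U$, and $f^p$ is
asymptotically affine on $U$. Let $a\in[0,\infty]$ be the limit of $|Df^p(z_t)|$. We may
increase $A$ without changing $s$ and $s'$. So \eqref{noattr} gives $a\ge1$.

If $a>1$, then $f^p(U)\supset U$ for large $A$. The set $U_{t-p}$ is the component of
$f^{-p}(U)$ containing $f^{t-s'}(\omega)$. So it lies in $U$ and is mapped univalently.
Pulling back along the orbit of $\omega$ gives $U_{j-p}\subset U_j$ for $s'\le j\le t$.
Hence $\omega\in U_j$ for some $j\in[t-p,t)$, a contradiction.

Thus the limit of $f^p$ is a rotation or a translation. A suitable power of it is
close to the identity on a large disk, relative to the radius of that disk. A diagonal
argument gives the return.

\smallskip\noindent
\emph{Step 3: the group of closest returns.} Put
$\eta(j)=\min_{1\le i\le j}|z_{t_1+i}-z_{t_1}|$. By (ii) and Step 2, this quantity halves
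only $O(n)$ times for $p_1\le j\le HT/2$. So there are $j\in[p_1,H^{1/4}T]$ and
$A\to\infty$ with $\eta(Aj)\ge\eta(j)/2$. Put
$$\Phi_i(\zeta)=f^i(z_{t_1}+\eta(j)\zeta).$$
Call a sequence of positive integers $i=O(j)$ a \emph{return} if
$|z_{t_1+i}-z_{t_1}|=O(\eta(j))$. By a diagonal argument we may assume that further
subsequences bring no new returns.

Formulas \eqref{tube} and \eqref{back} apply to $f^{p_1}$ at the scale of its own
displacement, which is at least $\eta(j)$. They show that for each return
$\Phi_0^{-1}\circ\Phi_i$ tends to a translation, and that sums and non-zero differences of
returns are returns. All these translations have length at least $1/2$. So the group
generated by the returns is isomorphic to a discrete subgroup of $\mc$, of rank $1$ or $2$.

If the rank is $1$, let $p$ be the generator and rescale so that its translation is $1$.
There are no returns between $0$ and $p$. By \eqref{back}, Proposition~\ref{PropGate}
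applies, and it contradicts the choice of $\epsilon$.

\smallskip\noindent
\emph{Step 4: rank $2$.} Take returns $q,q'$ whose translations $\tau,\tau'$ are
independent over $\mathbb R$. Put $p=q+q'$ and $g=f^p$, and rescale so that
$\tau+\tau'=1$. With $b=\lfloor HT/4\rfloor$, the chain of oriented segments
$$\cL=\sum_{t=b}^{b+q'-1}[z_t,z_{t+q}]+\sum_{t=b}^{b+q-1}[z_{t+q'},z_t]$$
is a cycle. Relative to $\xi$, its segments have directions close to those of $\tau$ and
$-\tau'$. Since $\operatorname{Im}\tau=\operatorname{Im}(-\tau')\ne0$, the field $\xi$
crosses all of them from the same side. By \eqref{tube} and the maximum principle,
$\delta=o(1)$ on the fill of $\cL$ and on its first $HT/8$ images.

Lemma~\ref{LmCone} gives a solution $E$ of $E'=\xi(E)$ with values in this fill and with
$E(0)$ as close to $z_b$ as we like. It is defined on a fixed sector about the positive
or the negative real axis. At distance more than $2$ from the sides of the sector,
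\begin{equation}\label{flow}
g(E(\zeta))=E(\zeta+1+o(1)).
\end{equation}
If the sector is about the positive axis, \eqref{flow} shows that the $g$-orbit of $z_b$
eventually stays in the fill of $\cL$, where $g'=1+o(1)$. This is impossible, since $z_b$
lies in an attracting basin of $f$.

So the sector is about the negative axis. Translate it a bounded distance to the left,
and let $W$ be the fill of its image under $E$. Then $W$ is a simply connected domain, $g$
is univalent on it, and $g(W)\supset W$ by \eqref{flow}. Composing the maps $(g|_W)^{-l}$
with $f^0,\dots,f^{p-1}$, we get univalent branches $\psi_i:W\to\cN$ of $f^{-i}$ for all
$i\ge0$.

Choose $l$ such that $t=b-lp\in[t_1,t_1+p)$. Then $l\ge H^{1/2}$ and $t\le HT/8$. Since $g$
is injective on $\cN$, \eqref{flow} gives $z_t=E(-l+o(l))$. By the Schwarz lemma, the
Koebe theorem and (ii),
$$\dist(z_t,\partial W)\ge c'\,l\,|\xi(z_t)|\ge c'H^{1/2}2^{-Cn}\rho_t,$$
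where $c'>0$ depends only on the sector. Hence $W$ contains the disk $U$ of (iii).

The pullbacks $U_{t-i}$ cannot all equal $\psi_i(U)$, since $\cN$ contains no critical
point. Let $i\geq 1$ be the first index for which they differ, and put $U'=U_{t-i}$. As $f$
is injective on $\cN$, the set $U'$ misses $\cN$. Its next $t$ images lie in $\cN$, so
they miss $U'$. Therefore no critical point lies in two of the sets $U_0,\dots,U_{t-i}$,
and the later pullbacks contain no critical point at all. This contradicts (iii) and
completes the proof.
\end{proof}

\begin{thebibliography}{DPU9}\small
\bibitem[BS]{BS} I. Benjamini, O. Schramm, \emph{Recurrence of distributional limits of
finite planar graphs}, Electron. J. Probab. 6 (2001).
\bibitem[BBY]{BBY} I. Binder, M. Braverman, M. Yampolsky, \emph{On computational
complexity of Siegel Julia sets}, Comm. Math. Phys. 264 (2006).
\bibitem[Br1]{Bra1} M. Braverman, \emph{Hyperbolic Julia sets are poly-time computable},
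Electron. Notes Theor. Comput. Sci. 120 (2005).
\bibitem[Br2]{Bra2} M. Braverman, \emph{Parabolic Julia sets are polynomial time
computable}, Nonlinearity 19 (2006).
\bibitem[BY]{BY} M. Braverman, M. Yampolsky, \emph{Computability of Julia sets},
Springer, 2009.
\bibitem[DPU]{DPU} M. Denker, F. Przytycki, M. Urba\'nski, \emph{On the transfer operator
for rational functions on the Riemann sphere}, Ergodic Theory Dynam. Systems 16 (1996).
\bibitem[Du]{Dud} A. Dudko, \emph{Computability of the Julia set. Nonrecurrent critical
orbits}, Discrete Contin. Dyn. Syst. 34 (2014).
\bibitem[DY1]{DY1} A. Dudko, M. Yampolsky, \emph{Poly-time computability of the
Feigenbaum Julia set}, arXiv:1404.1236.
\bibitem[DY2]{DY2} A. Dudko, M. Yampolsky, \emph{Almost every real quadratic polynomial
has a poly-time computable Julia set}, arXiv:1702.05768.
\bibitem[DY3]{DY3} A. Dudko, M. Yampolsky, \emph{On computational complexity of Cremer
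Julia sets}, arXiv:1907.11047.
\bibitem[FM]{FM} B. Farb, D. Margalit, \emph{A primer on mapping class groups},
Princeton University Press, 2012.
\bibitem[Ha]{Hay} W. Hayman, \emph{Multivalent functions}, 2nd ed., Cambridge University
Press, 1994.
\bibitem[LPS]{LPS} G. Levin, F. Przytycki, W. Shen, \emph{The Lyapunov exponent of
holomorphic maps}, Invent. Math. 205 (2016).
\bibitem[PZ]{PZ} C. L. Petersen, S. Zakeri, \emph{Buff forms and invariant curves of
near-parabolic maps}, arXiv:2412.17125.
\bibitem[Pr]{Prz} F. Przytycki, \emph{Iterations of holomorphic Collet-Eckmann maps:
conformal and invariant measures}, Trans. Amer. Math. Soc. 350 (1998).
\bibitem[PRS]{PRS} F. Przytycki, J. Rivera-Letelier, S. Smirnov, \emph{Equivalence and
topological invariance of conditions for non-uniform hyperbolicity in the iteration of
rational maps}, Invent. Math. 151 (2003).
\bibitem[Re]{Ret} R. Rettinger, \emph{A fast algorithm for Julia sets of hyperbolic
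rational functions}, Electron. Notes Theor. Comput. Sci. 120 (2005).
\bibitem[RY]{RY} C. Rojas, M. Yampolsky, \emph{Real quadratic Julia sets can have
arbitrarily high complexity}, arXiv:1904.06204.
\bibitem[Ye]{Ye} Z. Ye, \emph{Hyperbolic area of Fatou components and new proofs of
no-wandering-domain theorems}, arXiv:2609.23834.
\end{thebibliography}
\end{document}
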